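\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Conjecture}[theorem]{Conjecture}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Log}{Log}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\def\al{\alpha}\def\be{\beta}\def\la{\lambda}\def\ep{\varepsilon}

\begin{document}

\title[Bressoud's conjecture in large degree]{Bressoud's generalised Borwein conjecture for fixed $K$ and large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bressoud conjectured that the alternating sums of $q$-binomial coefficients
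$$\sum_j(-1)^jq^{Kj((\al+\be)j+\al-\be)/2}\qb{M+N}{M+Kj}_q$$
have non-negative coefficients whenever $K\al$ and $K\be$ are integers and certain linear inequalities hold. For every $K\ge4$, and all admissible parameters with $3\le\al+\be\le2K-3$, we prove this for all sufficiently large $M+N$. It follows that the sign pattern conjecture of Ismail, Kim and Stanton has at most finitely many exceptions for each modulus. The exponential cancellation in the sum is controlled by writing it as a Gaussian integral and moving the contour by a gradient flow. An elementary inequality, valid at all complex saddle points at once, bounds the growth along the flow.
\end{abstract}

\maketitle

\section{Introduction}

In the early 1990s Peter Borwein noticed that the coefficients of the product $\prod_{i=1}^n(1-q^{3i-2})(1-q^{3i-1})$ appear to have the signs $+--+--\cdots$. Andrews \cite{And} turned this into the non-negativity of three alternating sums of $q$-binomial coefficients. Bressoud \cite{Bre} recognised these sums as members of the family
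\begin{equation}\label{eqG}
G(M,N;\al,\be)=\sum_{j\in\Z}(-1)^j
q^{K\al\binom{j+1}2+K\be\binom j2}\qb{M+N}{M+Kj}_q ,
\end{equation}
and he proposed the following explanation.

\begin{Conjecture}[\sc Bressoud]\label{cjB}
Let $K$ be a positive integer, let $M,N$ be non-negative integers, and let $\al,\be\ge0$ be such that $K\al$ and $K\be$ are integers. Suppose that
$$1\le\al+\be\le2K-1\quad\text{and}\quad \be-K\le N-M\le K-\al,$$
where the first pair of inequalities is strict if $K=2$. Then $G(M,N;\al,\be)$ has non-negative coefficients.
\end{Conjecture}

Parameters satisfying these hypotheses will be called \emph{admissible}. For integers $\al$ and $\be$ the conjecture is a theorem of Andrews, Baxter, Bressoud, Burge, Forrester and Viennot \cite{ABBBFV}: the polynomial counts partitions with prescribed hook differences. For fractional $\al,\be$, special families have been settled in \cite{Ber1,Ber2,BD,BW,Bre,IKS,War1,War2}, mostly by transformations of $q$-binomial coefficients which preserve positivity.

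Ismail, Kim and Stanton \cite{IKS} generalised Borwein's product itself.

\begin{Conjecture}[\sc Ismail, Kim and Stanton]\label{cjIKS}
Let $K$ be odd, and let $a$ be coprime to $K$ with $1\le a<K/2$. Write
$$\prod_{i=0}^{n-1}(1-q^{a+iK})(1-q^{K-a+iK})=\sum_mb_mq^m.$$
If $m\equiv al\pmod K$ with $|l|<K/2$, then $(-1)^lb_m\ge0$.
\end{Conjecture}

Borwein's own conjecture was proved analytically by Wang \cite{Wang}. Wang and Krattenthaler \cite{WK} then applied the saddle point method directly to the product, and they proved the Second Borwein Conjecture. More recently, Ma \cite{Ma} has settled the Third and the Cubic Borwein Conjectures, and Jiang \cite{Jia} has settled related conjectures of Berkovich and Dhar. All these results concern products. The sum \eqref{eqG} is in general not a section of a product. At $q=1$ its largest terms have size about $2^{M+N}$, while the sum has size about $(2\cos\frac{\pi}{2K})^{M+N}$. In \cite[Sec.~11]{WK} this cancellation is identified as the obstacle to a direct analytic attack, and it is left open whether a double contour integral can overcome it.

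Our main result overcomes it for each fixed $K$.

\begin{theorem}\label{thMain}
For every $K\ge4$ there is a number $L_0(K)$ such that Conjecture~\ref{cjB} holds for all admissible parameters with
$$3\le\al+\be\le2K-3\quad\text{and}\quad M+N\ge L_0(K).$$
\end{theorem}

\begin{cor}\label{coIKS}
For every odd $K$, Conjecture~\ref{cjIKS} holds for all sufficiently large~$n$.
\end{cor}

The corollary was anticipated in \cite{WK}. The theorem falls short of the whole of Conjecture~\ref{cjB} in two respects. We do not compute $L_0(K)$, and so we say nothing about small $M+N$. We also leave out the two end ranges $\al+\be<3$ and $\al+\be>2K-3$, which contain a proportion $O(K^{-2})$ of the admissible triples $(\al,\be,N-M)$. No computer calculation is used.

The general plan is that of \cite{WK}. The first coefficients are read off from an infinite product, and the others are written as Cauchy integrals with a peak part and a tail part. The Gaussian linearisation of a quadratic exponent and the deformation of contours by a gradient flow are standard devices. What is new is the treatment of the tails. We never determine which complex saddle point dominates. Instead, we show that no saddle point can grow too fast as $M+N$ increases.

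Section~\ref{seOut} outlines the proof. Section~\ref{seInf} contains the reductions and the infinite case, and Section~\ref{seInt} the integral representation. The saddle points are studied in Section~\ref{seSad}, the peak in Section~\ref{sePeak}, and the tails in Section~\ref{seTail}. The proofs are completed in Section~\ref{seEnd}, and Section~\ref{seDisc} discusses what remains. Three elementary inequalities are deferred to an appendix.

\section{An outline of the proof}\label{seOut}

We write $(z;q)_k=\prod_{i=0}^{k-1}(1-zq^i)$ and put
\begin{gather*}
h=N-M,\qquad \al^*=K-h-\al,\qquad \be^*=K+h-\be,\\
p=\al+\be,\qquad p^*=\al^*+\be^*=2K-p,\qquad \la=p/K,\qquad\theta=\pi/K .
\end{gather*}
The hypotheses of Theorem~\ref{thMain} say that $\al,\be,\al^*,\be^*\ge0$ and $p,p^*\ge3$. For given $K$ there are finitely many such triples $(\al,\be,h)$. We therefore fix $K,\al,\be,h$, on which all constants may depend, and let
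$$n=(M+N)/2\to\infty .$$
Here $n$ may be a half-integer. Throughout,
$$q=e^{-\tau},\qquad T=n\tau=t+i\phi,\qquad y=e^{-T}.$$

\medskip
{\sc A. Reductions.} We may assume that $\al,\be,\al^*,\be^*$ are all positive. The coefficients of $q^m$ with $m\le n-2K$ are those of an infinite product. By the symmetry $q\mapsto1/q$, only circles with $0\le t\le2\sqrt n$ are needed for the others.

\medskip
{\sc B. An integral representation.} Up to a power of $q$, the polynomial $G$ is a linear combination of $K$ Gaussian averages of one explicit product.

\medskip
{\sc C. The peak.} For bounded $T$ near the real axis we have $G\sim A(T)e^{n\Phi(T)}$. The function $\Phi$ is strictly convex, and Bressoud's inequalities make $A$ positive. For large $t$ we prove a separate estimate.

\medskip
{\sc D. The tails.} For $\phi\ne0$, the modulus $|G|$ is exponentially smaller than it is at $\phi=0$. When $\phi$ is large, also compared with $t$, this follows by bounding the terms of \eqref{eqG} one at a time. Otherwise the cancellation matters, and we use the gradient flow.

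\medskip
{\sc E. Conclusion.} Cauchy's integral is then asymptotic to a positive Gaussian integral.

\section{Reductions and the infinite case}\label{seInf}

The substitutions $j\mapsto-j$ and $q\mapsto1/q$ in \eqref{eqG} give
\begin{align}
G(M,N;\al,\be)&=G(N,M;\be,\al),\label{eqSym}\\
q^{MN}G(M,N;\al,\be)\big|_{q\mapsto1/q}&=G(M,N;\al^*,\be^*).\label{eqDual}
\end{align}
These symmetries preserve our hypotheses, and together they permute $\al,\be,\al^*,\be^*$ transitively.

\begin{lemma}\label{leBoundary}
It suffices to prove Theorem~\ref{thMain} when $\al,\be,\al^*,\be^*>0$.
\end{lemma}

\begin{proof}
Suppose that one of the four numbers vanishes. By symmetry we may take $\al=0$, so that $\al^*=K-h$ is an integer. If $\al^*=0$, the terms $j$ and $1-j$ in \eqref{eqG} cancel, and $G=0$. The $q$-Pascal relation gives
$$G(M,N;\al,\be)=G(M-1,N;\al,\be)+q^MG(M,N-1;\al+1,\be-1).$$
Applying it $\al^*$ times, we obtain
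$$G(M,N;0,\be)=\sum_{i=0}^{\al^*-1}q^{M-i}\,G(M-i,N-1;1,\be-1).$$
The $i$-th polynomial on the right has the parameters $(1,\be-1,\al^*-i,\be^*+i)$. It has the same $p$ and $p^*$, and fewer vanishing parameters. Since $M+N$ has dropped by at most $2K$, the lemma follows by induction.
\end{proof}

From now on, $\al,\be,\al^*,\be^*$ are positive.

\begin{lemma}\label{leLow}
The coefficient of $q^m$ in $G$ is non-negative for $m\le n-2K$.
\end{lemma}

\begin{proof}
The coefficients of $\qb{2n}{k}_q$ agree with those of $1/(q;q)_\infty$ in degrees up to $\min(k,2n-k)$. For $k=M+Kj$ this minimum is at least $n-K/2-K|j|$, and the power of $q$ in the $j$-th term of \eqref{eqG} is at least $3K\binom{|j|}2$. Put $a=K\al$ and $b=K\be$. By Jacobi's triple product identity, $G$ agrees in degrees up to $n-2K$ with
$$\frac{(q^a;q^{a+b})_\infty(q^b;q^{a+b})_\infty(q^{a+b};q^{a+b})_\infty}{(q;q)_\infty}.$$
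If $a\ne b$, the numerator cancels against distinct factors of the denominator. If $a=b$, this series is the limit for $M=N\to\infty$ of \eqref{eqG} with $(K,\al,\be)$ replaced by $(a,1,1)$. It is then non-negative by the integer case \cite{ABBBFV}.
\end{proof}

\section{A Gaussian integral}\label{seInt}

Put $\xi=Kj-h/2$, so that $M+Kj=n+\xi$. The exponent of $q$ in \eqref{eqG} becomes $\la\xi^2/2+\rho\xi+c_0$, where $c_0$ is a constant and
$$\rho=(\la h+\al-\be)/2 .$$
Let $R(v)=\sum_\xi e^{v\xi}q^{\la\xi^2/2}\qb{2n}{n+\xi}_q$, where $\xi$ runs over $-n,-n+1,\dots,n$. This is an even function of $v$. By orthogonality of roots of unity,
\begin{equation}\label{eqFilter}
G=\frac{q^{c_0}}K\sum_{\substack{-K<k\le K\\k\text{ odd}}}e^{ik\theta h/2}\,R(ik\theta-\rho\tau).
\end{equation}
The $q$-binomial theorem can be written as
$$\cP(u):=\sum_\xi e^{u\xi}q^{\xi^2/2}\qb{2n}{n+\xi}_q
=q^{n^2/2}\prod_z2\cosh\frac{u+\tau z}2,$$
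where $z$ runs over $-n+\frac12,-n+\frac32,\dots,n-\frac12$. With $\kappa=(1-\la)T$, termwise integration yields
\begin{equation}\label{eqGauss}
R(v)=\sqrt{\frac n{2\pi}}\int_{-\infty}^\infty\cP(v+\sqrt\kappa\,g)\,e^{-ng^2/2}\,dg .
\end{equation}
Either square root may be used. The integrand is entire, so the contour may be replaced by any curve from $-\infty$ to $\infty$ within a horizontal strip.

The exponential rate of $\cP$ is
\begin{align*}
\Pi(T,u)&=\int_{-1}^1\log\Big(2\cosh\frac{u+T\sigma}2\Big)d\sigma-\frac T2\\
&=\int_0^1\log\big(1+e^{-2T\sigma}+2e^{-T\sigma}\cosh u\big)\,d\sigma .
\end{align*}
Its real part is always defined. On compact sets where $|\Im(u\pm T)|<\pi$, we use principal logarithms, and we have
\begin{gather}
T\,\Pi_u=\Log\cosh\frac{u+T}2-\Log\cosh\frac{u-T}2,\label{eqPiu}\\
\log\cP(u-\rho\tau)=n\Pi-\rho T\,\Pi_u+O(1/n).\label{eqMid}
\end{gather}
The second formula is the midpoint rule. For upper bounds valid everywhere we use
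$$f_\ep(w)=\tfrac12\log\big(|2\cosh(w/2)|^2+\ep\big),\qquad0<\ep\le1 .$$
This function is smooth, and its derivatives are bounded. Hence
\begin{equation}\label{eqUpper}
\log|\cP(u-\rho\tau)|\le n\Big(\int_{-1}^1f_\ep(u+T\sigma)\,d\sigma-\frac t2\Big)+O_\ep(1),
\end{equation}
uniformly for $u\in\C$ and bounded $T$. As $\ep\to0$, the expression in parentheses decreases to $\Re\Pi(T,u)$.

\section{Locating the saddle points}\label{seSad}

For $r>0$ there are unique angles $\mu,\nu>0$ with
\begin{equation}\label{eqTri}
p\mu+p^*\nu=\pi,\qquad\sin\nu=r\sin\mu .
\end{equation}
They satisfy $\mu+\nu\le\pi/3$. We set
\begin{gather*}
\chi(r)=\mu+\nu,\qquad\gamma(r)=\cos\chi(r)\ge\tfrac12,\\
\mathcal L(t)=\log\big(1+r^2+2r\gamma(r)\big)\Big|_{r=e^{-t}},\qquad
\Phi(t)=\int_0^1\mathcal L(ts)\,ds .
\end{gather*}
For $r=e^{-t}$, the angles $\mu,\nu$ extend to holomorphic functions of $T$ near $[0,\infty)$, and so do $\mathcal L$ and $\Phi$.

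In \eqref{eqGauss} with $v=i\vartheta-\rho\tau$, the exponent to be studied is
$$\cF_\vartheta(g)=\Pi(T,u)-g^2/2,\qquad u=i\vartheta+\sqrt\kappa\,g .$$
Its saddle points satisfy
\begin{equation}\label{eqSaddle}
u=i\vartheta+(1-\la)T\,\Pi_u .
\end{equation}
For real $T=t$ and $0\le x<\pi$, formula \eqref{eqPiu} gives
\begin{equation}\label{eqPsi}
t\,\Pi_u(t,ix)=2i\arctan\big(\tanh\tfrac t2\tan\tfrac x2\big).
\end{equation}
At $x=\chi(e^{-t})$ this equals $i(\mu-\nu)$, by the law of tangents. The first equation in \eqref{eqTri} then says that $u=i\chi$ solves \eqref{eqSaddle} with $\vartheta=\theta$.

\begin{lemma}\label{leReal}
Let $T=t\ge0$. There is a horizontal line in the $g$-plane on which $\Re\cF_\theta$ has a unique maximum. It is attained at a saddle point $g_*$, corresponding to $u=i\chi$, with $\cF_\theta''(g_*)<0$ and $\cF_\theta(g_*)=\Phi(t)$. For $\theta<\vartheta\le\pi$ there is a horizontal line on which the maximum of $\Re\cF_\vartheta$ is less than $\Phi(t)$.
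\end{lemma}

\begin{proof}
The function $x\mapsto\Pi(t,ix)$ is even and $2\pi$-periodic. It is strictly decreasing on $[0,\pi]$. If $\kappa=0$, the real line therefore has the required properties.

If $\kappa<0$, we use the real line again. On it $u=ix$ with $x$ real, and
$$\cF_\vartheta=\Pi(t,ix)-\frac{(x-\vartheta)^2}{2|\kappa|}.$$
The maximum can only be attained in $[0,\vartheta]$, and the function is strictly concave there by \eqref{eqPsi}. This gives the assertion for $\vartheta=\theta$. For $\vartheta>\theta$, replacing $\vartheta$ by $\theta$ and $x$ by $\max(0,x-\vartheta+\theta)$ strictly increases the value.

If $\kappa>0$, then $\chi>\theta$. On the line $u=x+ix_0$ we have
$$\Re\cF_\vartheta=\frac12\int_{-1}^1\log\big(2\cosh(x+t\sigma)+2\cos x_0\big)d\sigma-\frac t2+\frac{(x_0-\vartheta)^2-x^2}{2\kappa}.$$
Take $x_0=\chi$. Since $\cos\chi>0$, the even function $a\mapsto\log(\cosh a+\cos\chi)$ has Lipschitz constant $1$. For $x>0$, the $x$-derivative of $\Re\cF_\vartheta$ is therefore at most $x/t-x/\kappa=-\la x/\kappa$. This gives the assertion for $\vartheta=\theta$. For $\vartheta>\theta$ take $x_0=\max(\chi,\vartheta)$. Then the integral does not increase, and $(x_0-\vartheta)^2<(\chi-\theta)^2$.

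It remains to find the value at $g_*$. We have
$$t\,\cF_\theta(g_*)=\int_0^t\log(1+e^{-2x}+2e^{-x}\cos\chi)\,dx+\frac{(\chi-\theta)^2}{2(1-\la)},$$
where the last term is absent if $\la=1$. For $\la\ne1$ this expression is stationary in $\chi$, and for $\la=1$ the angle $\chi$ is constant. In both cases its derivative with respect to $t$ is $\mathcal L(t)$. It vanishes at $t=0$, so it equals $t\,\Phi(t)$.
\end{proof}

As $t\to\infty$ we have $\chi\to\theta/\la$, and the last integral tends to $\pi^2/6-\chi^2/2$. Consequently
\begin{equation}\label{eqTheta}
\int_0^\infty\mathcal L(x)\,dx=\Theta:=\frac{\pi^2}6-\frac{\theta^2}{2\la}=\frac{\pi^2}6\Big(1-\frac3{Kp}\Big)\ge\frac{\pi^2}8 .
\end{equation}

Increasing $n$ by $1$ at fixed $q$ multiplies $\cP(u)$ by approximately $1+y^2+2y\cosh u$. The next lemma bounds this factor at complex saddle points. It is the heart of the proof.

\begin{lemma}\label{leKey}
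Let $T=t+i\phi$ and $r=e^{-t}$. Let $u\in\C$ satisfy $\cosh\frac{u\pm T}2\ne0$ and
\begin{equation}\label{eqHalf}
\Re u=(1-\la)\log\Big|\cosh\frac{u+T}2\Big/\cosh\frac{u-T}2\Big| .
\end{equation}
Put $Y=|1+y^2+2y\cosh u|$.
\begin{enumerate}
\item We have $Y\le1+r^2+2r\max(0,\cos\phi\,\cos\Im u)$.
\item Suppose in addition that $0<|\phi|<\pi/2$, that $|\Im u|<\pi/2$, and that \eqref{eqSaddle} holds with $\vartheta=k\theta$ for some odd integer $k$. Then $Y<1+r^2+2r\gamma(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, $\mu=\mu_1+i\mu_2$ and $\nu=\nu_1+i\nu_2$ denote the complex numbers given by
$$i(\mu+\nu)=u,\qquad i(\mu-\nu)=\Log\cosh\frac{u+T}2-\Log\cosh\frac{u-T}2 .$$
Then $e^{2i\nu}=(1+ye^u)/(1+ye^{-u})$, which means that
$$\Lambda:=e^{i\nu}+ye^{-i\mu}=e^{-i\nu}+ye^{i\mu}.$$
It follows that
$$\sin\nu=y\sin\mu,\qquad\sin(\mu+\nu)=\Lambda\sin\mu,\qquad|\Lambda|^2=Y.$$
If $\sin\mu=0$, then $u\in i\pi\Z$. In this case (1) is immediate, and the hypotheses of (2) would force $u=0=ik\theta$, which is impossible. So assume that $A=|\sin\mu|$ is positive, and put $B=|\sin\nu|=rA$.

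Equation \eqref{eqHalf} says that $p\mu_2+p^*\nu_2=0$. Hence
$$\eta:=-\sinh\mu_2\sinh\nu_2\ge0 .$$
Put $S=\sin\mu_1\sin\nu_1$. We use $|\sin(a+ib)|^2=\sin^2a+\sinh^2b$, together with
$$\sin^2(a+b)=\sin^2a+\sin^2b+2\sin a\sin b\cos(a+b)$$
and its hyperbolic analogue. They give
\begin{equation}\label{eqExcess}
\tfrac12A^2(Y-1-r^2)=S\cos\Im u-\eta\cosh(\mu_2+\nu_2)\le S\cos\Im u-\eta .
\end{equation}
On the other hand,
$$AB\cos\phi=\Re\big(\sin\nu\,\overline{\sin\mu}\big)=S\cosh\mu_2\cosh\nu_2-\eta\cos\mu_1\cos\nu_1 .$$
Solving for $S$, we find that $S\cos\Im u\le AB\max(0,\cos\phi\cos\Im u)+\eta$. This proves (1).

For (2), note that $|\arg\cosh w|\le|\Im w|$ when $|\Im w|<\pi/2$. Thus
$$|\mu_1-\nu_1|\le\max(|\Im u|,|\phi|)<\pi/2,$$
and so $|\mu_1|,|\nu_1|<\pi/2$. If $S\le0$, then $Y\le1+r^2$ by \eqref{eqExcess}, and we are done. Otherwise $\mu_1$ and $\nu_1$ have the same sign. The imaginary part of \eqref{eqSaddle} reads $p\mu_1+p^*\nu_1=k\pi$. Hence $p|\mu_1|+p^*|\nu_1|\ge\pi$.

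Put $A_1=|\sin\mu_1|\le A$ and $B_1=|\sin\nu_1|\le B$. Two acute angles with a fixed ratio of sines increase together, so $|\Im u|\ge\chi(B_1/A_1)$. By Lemma~\ref{leMono},
$$S\cos\Im u\le A_1B_1\gamma(B_1/A_1)\le AB\gamma(r).$$
Substitution in \eqref{eqExcess} gives
\begin{equation}\label{eqQuant}
Y\le1+r^2+2r\gamma(r)-2\eta/A^2 .
\end{equation}
Finally, $\eta>0$. Otherwise $\mu$ and $\nu$ would both be real, and then so would $y$.
\end{proof}

\begin{cor}\label{coConvex}
We have $\Phi''(t)>0$ for all $t\ge0$.
\end{cor}

\begin{proof}
Apply \eqref{eqQuant} to the holomorphic continuation of the saddle point $i\chi$ to $T=t+i\phi$, with $\phi$ small. By \eqref{eqTri}, the derivatives of $\mu$ and $\nu$ with respect to $t$ are non-zero, so $\eta\asymp\phi^2$. Hence $\Re\mathcal L(t+i\phi)\le\mathcal L(t)-c\phi^2$ for some $c>0$. Therefore $\mathcal L''(t)>0$, and the claim follows from the definition of $\Phi$.
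\end{proof}

\section{The peak}\label{sePeak}

\begin{prop}\label{prPeak}
Let $t_*>0$. Uniformly for $T$ in a complex neighbourhood of $[0,t_*]$, we have
$$G=e^{n\Phi(T)}\big(A(T)+o(1)\big),$$
where $A$ is holomorphic, and positive on $[0,t_*]$.
\end{prop}

\begin{proof}
By compactness, it suffices to work near one point $t$ of the interval. We evaluate the terms of \eqref{eqFilter} by \eqref{eqGauss}, along the lines of Lemma~\ref{leReal}. Negative $k$ are covered because $R$ is even.

Fix a small $\ep$ in \eqref{eqUpper} and keep $T$ close enough to $t$. Then the terms with $|k|>1$ are exponentially smaller than $|e^{n\Phi(T)}|$. For $k=\pm1$, the same is true of the part of the line outside a small neighbourhood of $g_*$. Inside this neighbourhood \eqref{eqMid} applies, and the non-degenerate saddle point moves holomorphically with $\sqrt\kappa$. Laplace's method gives
$$R(\pm i\theta-\rho\tau)=e^{n\Phi(T)}\big(-\cF_\theta''(g_*)\big)^{-1/2}e^{\mp i\rho(\mu-\nu)}\big(1+o(1)\big).$$
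Here $\cF_\theta''(g_*)=\kappa\Pi_{uu}-1$ is holomorphic in $T$. Since $\theta=\la(\mu-\nu)+2\nu$ and $\pi=p(\mu-\nu)+2K\nu$, we have
$$\frac{\theta h}2-\rho(\mu-\nu)=\frac\pi2-(\al\mu+\al^*\nu).$$
Therefore
\begin{equation}\label{eqAmp}
A(T)=\frac2K\big(-\cF_\theta''(g_*)\big)^{-1/2}\sin(\al\mu+\al^*\nu).
\end{equation}
For real $T$, the numbers $\al\mu+\al^*\nu$ and $\be\mu+\be^*\nu$ are positive and have sum $\pi$. So the sine is positive.
\end{proof}

\begin{prop}\label{prLarge}
There are constants $t_1$ and $C$ with the following property. For large $n$, in the region $t_1\le t\le3\sqrt n$, $|\phi|\le4t$, the function $G$ has a holomorphic logarithm which is real for $\phi=0$. It satisfies
$$|\tau\log G-\Theta|\le Ce^{-t}+o(1)$$
uniformly as $n\to\infty$.
\end{prop}

\begin{proof}
In this region $\tau\to0$ and $\Re\tau\asymp|\tau|$. We have
$$G=q^{c_0}\frac{(q;q)_{2n}}{(q;q)_\infty^2}\sum_j(-1)^jF(Kj-h/2),$$
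where
$$F(\xi)=q^{\la\xi^2/2+\rho\xi}(q^{n+1+\xi};q)_\infty(q^{n+1-\xi};q)_\infty .$$
Fix a large constant $D$, and then take $t_1$ large in terms of $D$. Put $w=\tau\xi$. We use the expansion $\log(z;q)_\infty=-\sum_kz^k/(k(1-q^k))$ and the bound $|q^{-k}-1|\ge k\Re\tau$. For $|w|\le3D$ they give
$$F(\xi)=\exp\Big(\frac{-\la w^2/2+E(w)}\tau-\rho w\Big),$$
where $E$ is even, holomorphic, and $O(e^{-t})$.

Each $q$-binomial coefficient is at most $1/(|q|;|q|)_\infty=e^{O(1/|\tau|)}$ in modulus. So the terms of \eqref{eqG} with $|\xi|\ge D/|\tau|$ contribute at most $e^{-cD^2/|\tau|}$, where $c>0$ is independent of $D$. The remaining terms of the sum over $j$ add up to
$$\frac1{2iK}\oint\frac{F(\xi)\,d\xi}{\sin\theta(\xi+h/2)},$$
taken around a rectangle. Its vertical sides are placed midway between poles, near $\Re\xi=\pm D/|\tau|$. Its horizontal sides pass through $\pm w_0/\tau$, where $w_0=i\theta/\la+O(e^{-t})$ is the critical point of $-\la w^2/2+i\theta w+E(w)$. The vertical sides again contribute at most $e^{-cD^2/|\tau|}$.

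On the upper side, $1/\sin\theta(\xi+h/2)$ equals $-2ie^{i\theta(\xi+h/2)}$ up to an exponentially small relative error. At $\xi=w_0/\tau+x$ the main exponent is its critical value minus $\frac12\tau x^2(\la+O(e^{-t}))$. Laplace's method therefore applies. The lower side is symmetric and has the same critical value. We find that the sum over $j$ equals
$$\frac2K\sqrt{\frac{2\pi}{\la\tau}}\;\exp\Big(\frac{-\theta^2/(2\la)+O(e^{-t})}\tau\Big)\Big(\sin\frac{\pi\al}p+O(e^{-t})+o(1)\Big).$$
The sine is positive, and the exponent is real for real $\tau$. It remains to use $\tau\log(q;q)_\infty\to-\pi^2/6$ and $\tau\log(q^{2n+1};q)_\infty=O(e^{-t})$.
\end{proof}

\section{Bounding the tails}\label{seTail}

Put $\Phi_0(t)=\int_0^1\log(1+e^{-2ts})\,ds$. Then
\begin{equation}\label{eqGap}
\Phi(t)-\Phi_0(t)=\int_0^1\log\big(1+\gamma(e^{-ts})\sech ts\big)\,ds>0 .
\end{equation}
Our first bound ignores the signs in \eqref{eqG}.

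\begin{lemma}\label{leTerm}
For $t\ge0$ and $0<|\phi|\le\pi n$, we have
\begin{equation}\label{eqCrude}
\log|G|\le n\Phi_0(t)+\frac{\pi n}{2|\phi|}+O(\log n).
\end{equation}
Uniformly on compact subsets of $\{t\ge0,\ \phi\ne0\}$, we also have
\begin{equation}\label{eqFine}
\log|G|\le n\Phi_0(t)+\frac{0.744\,n}{|\phi|}+o(n).
\end{equation}
\end{lemma}

\begin{proof}
There are $O(n)$ terms in \eqref{eqG}, and all the exponents of $q$ are non-negative. So it suffices to bound $\qb{2n}k_q$. This is the constant term of $(-xq;q)_k(-1/x;q)_{2n-k}$. Maximising over $|x|=1$, we obtain, for some real $a$,
$$\log\Big|\qb{2n}k_q\Big|\le\frac12\sum_l\log\big(1+e^{-2t|l|/n}\big)+\frac12\sum_l\log\Big(1+\sech\frac{tl}n\,\cos\Big(a+\frac{\phi l}n\Big)\Big),$$
where $l$ runs over $2n$ consecutive integers. The first term is at most $n\Phi_0(t)+O(1)$.

In the second term we use $\log(1+x)\le x$. The weights $\sech(tl/n)$ are unimodal and at most $1$. The sum of the cosines over any interval is at most $1/|\sin(\phi/2n)|\le\pi n/|\phi|$. This proves \eqref{eqCrude}.

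On compact sets, comparison with a Riemann integral bounds the second term by
$$\frac n{2|\phi|}\int_I\log\big(1+w(\sigma)\cos\sigma\big)\,d\sigma+o(n),$$
where $I$ is an interval and $w$ is unimodal with values in $[0,1]$. Write
$$\log(1+w\cos\sigma)=\int_0^w\frac{\cos\sigma}{1+v\cos\sigma}\,dv .$$
For fixed $v$, the set $\{\sigma\in I:w(\sigma)>v\}$ is an interval. The integrand is $2\pi$-periodic in $\sigma$ and has non-positive mean. So its integral over any interval is at most its integral over $[-\pi/2,\pi/2]$. The second term is therefore at most $C_0n/|\phi|+o(n)$, where
$$C_0=\int_0^{\pi/2}\log(1+\cos\sigma)\,d\sigma=2\mathbf G-\frac\pi2\log2=0.7431\ldots$$
and $\mathbf G$ is Catalan's constant.
\end{proof}

Our second bound keeps the cancellation.

\begin{lemma}\label{leFlow}
Let $t\ge0$ and $\phi\ne0$. Suppose that $|\phi|\le2.95$ or $t\ge|\phi|$. Then there are $c>0$ and a neighbourhood of $T=t+i\phi$ on which $|G|\le e^{n(\Phi(t)-c)}$ for all large $n$.
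\end{lemma}

\begin{proof}
Fix an odd $k$. For $0\le s\le1$ and $g\in\C$, define
$$U_\ep(s,g)=\int_{-s}^sf_\ep(u+T\sigma)\,d\sigma-\frac{ts^2}2-\frac12\Re g^2,\qquad u=ik\theta+\sqrt\kappa\,g .$$
Gradients and critical points always refer to the variable $g$.

\smallskip
{\sc Step 1. Growth at the critical points.}
Let $m(s)\in[-\infty,\infty]$ be the upper limit of $\partial_sU_\ep(s',g)$, taken over critical points $g$ of $U_\ep(s',\cdot)$, as $\ep\to0$ and $s'\to s$. The function $m$ is upper semicontinuous. With $r=e^{-ts}$, we claim that
\begin{alignat}{2}
m(s)&\le\log(1+r^2+2r|\cos s\phi|)&\qquad&\text{for all }s,\label{eqM1}\\
m(s)&<\mathcal L(ts)&&\text{for }0<s|\phi|<\pi/2.\label{eqM2}
\end{alignat}

Let $\zeta=2\,\partial_u\int_{-s'}^{s'}f_\ep(u+T\sigma)\,d\sigma$, where $\partial_u$ is the Wirtinger derivative. At a critical point we have $g=\sqrt\kappa\,\zeta$, and hence
\begin{equation}\label{eqCrit}
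u=ik\theta+(1-\la)T\zeta,\qquad\Re(T\zeta)=f_\ep(u+Ts')-f_\ep(u-Ts').
\end{equation}
The last difference is bounded, uniformly in $\ep$, when $|\Re u|\ge t+1$. Therefore $\Re u$ is bounded at the critical points.

Take a sequence of critical points which realises $m(s)$. We may assume that $u$ converges modulo $2\pi i$. We have
$$\partial_sU_\ep=f_\ep(u+Ts')+f_\ep(u-Ts')-ts'.$$
If $\cosh\frac{u\pm Ts}2=0$ in the limit, then $m(s)=-\infty$. Otherwise $m(s)=\log Y$, with $Y$ as in Lemma~\ref{leKey} for $Ts$ in place of $T$, and the real part of \eqref{eqCrit} becomes \eqref{eqHalf}. Part~(1) of that lemma gives \eqref{eqM1}. It also gives \eqref{eqM2} if $\cos\Im u\le0$.

In the remaining case of \eqref{eqM2}, choose the representative of $u$ with $|\Im u|<\pi/2$. This changes $k$ by a multiple of $2K$. The function $\cosh(w/2)$ has no zero on the segment from $u-Ts$ to $u+Ts$. So $\zeta$ converges, and \eqref{eqCrit} becomes the full saddle point equation \eqref{eqSaddle} for $Ts$. Part~(2) of Lemma~\ref{leKey} now gives \eqref{eqM2}.

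\smallskip
{\sc Step 2. The total growth.}
Put $\sigma=s|\phi|$, $\omega=t/|\phi|$ and $w=\sech\omega\sigma$. For $0<\sigma\le\pi/3$, we have $\mathcal L(ts)-m(s)>0$ by \eqref{eqM2}. For $\sigma>\pi/3$, we use \eqref{eqM1}, the bound $\gamma\ge\frac12$, and the concavity of the logarithm:
$$\mathcal L(ts)-m(s)\ge\log\frac{1+w/2}{1+w|\cos\sigma|}\ge\frac{\frac12-|\cos\sigma|}{\cosh\omega\sigma+\frac12}.$$
By Lemma~\ref{leOsc}, it follows that $\int_0^1m(s)\,ds<\Phi(t)$.

Since $m$ is upper semicontinuous and bounded above, there is a continuous function $\bar m>m$ with $\int_0^1\bar m(s)\,ds<\Phi(t)$. By compactness of $[0,1]$, we can fix $\ep$ so small that $\partial_sU_\ep<\bar m(s)$ at every critical point, for all $s$.

\smallskip
{\sc Step 3. Moving the contour.}
We have $\nabla U_\ep=-\bar g+O(1)$ and $\partial_sU_\ep=O(1+|g|)$. The closed set where $\partial_sU_\ep\ge\bar m(s)$ contains no critical point. Hence, for a large constant $\Gamma$,
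$$\partial_sU_\ep-\Gamma|\nabla U_\ep|^2\le\bar m(s)\quad\text{for all $s$ and $g$}.$$
For real $x$, let $g_s(x)$ solve
$$\frac{dg}{ds}=-\Gamma\,\nabla U_\ep(s,g),\qquad g_0(x)=x .$$
The vector field is globally Lipschitz and equals $\Gamma\bar g+O(1)$. So $x\mapsto g_1(x)$ is a Lipschitz curve from $-\infty$ to $\infty$ which stays in a horizontal strip. Integrating along the flow, we obtain
$$U_\ep(1,g_1(x))\le\int_0^1\bar m(s)\,ds-\frac{x^2}2 .$$
We use this curve as the contour in \eqref{eqGauss}. By \eqref{eqUpper},
$$|R(ik\theta-\rho\tau)|=O\Big(\exp\Big(n\int_0^1\bar m(s)\,ds\Big)\Big).$$
If $T$ is replaced by a nearby $T'$, the function $U_\ep(1,g)$ changes by $O(|T'-T|(1+|g|))$. The same contour therefore serves in a neighbourhood of $T$, with a slightly larger exponent. Summing over $k$ in \eqref{eqFilter} completes the proof.
\end{proof}

\begin{prop}\label{prTail}
For all $t_*,\epsilon>0$ there is $c>0$ such that $|G|\le e^{n(\Phi(t)-c)}$ whenever $0\le t\le t_*$, $\epsilon\le|\phi|\le\pi n$, and $n$ is large.
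\end{prop}

\begin{proof}
By \eqref{eqGap} and \eqref{eqCrude}, this holds once $|\phi|$ exceeds a suitable constant. The remaining values of $T$ form a compact set, so it suffices to prove the bound near each of them. Lemma~\ref{leFlow} does so, unless $|\phi|>2.95$ and $\omega=t/|\phi|<1$. In that case, \eqref{eqGap} and Lemma~\ref{leJ} give
$$\Phi(t)-\Phi_0(t)\ge\frac1{|\phi|}\int_0^{2.95}\log\big(1+\gamma(e^{-\omega\sigma})\sech\omega\sigma\big)\,d\sigma>\frac{0.748}{|\phi|},$$
and we apply \eqref{eqFine}.
\end{proof}

\section{Completion of the proofs}\label{seEnd}

\begin{proof}[Proof of Theorem~\ref{thMain}]
Let $H(\tau)=\log G(e^{-\tau})$. For real $\tau_0\in[0,2/\sqrt n]$, put $t=n\tau_0$ and $\delta=(1+t)/n$. Then $1/\delta\ge\sqrt n/3$ for large $n$. We claim that, uniformly in $\tau_0$, the following hold with suitable constants $\epsilon,c>0$.
\begin{enumerate}
\item[(i)] The values $H(\tau_0)$ and $H'(\tau_0)$ are real, and $V:=H''(\tau_0)\asymp\delta^{-3}$.
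\item[(ii)] For real $|\varphi|\le\epsilon\delta$, we have
$$H(\tau_0+i\varphi)=H(\tau_0)+i\varphi H'(\tau_0)-V\varphi^2/2+O(\delta^{-4}|\varphi|^3),$$
and the error term is at most $V\varphi^2/4$ in modulus.
\item[(iii)] For $\epsilon\delta\le|\varphi|\le\pi$, we have $|G(e^{-\tau_0-i\varphi})|\le e^{H(\tau_0)-c/\delta}$.
\end{enumerate}

Suppose first that $t$ is large. Apply Proposition~\ref{prLarge} on the disc $|\tau-\tau_0|\le\tau_0/2$. Cauchy's estimates give (i) and (ii), with an $\epsilon$ that does not depend on $t$. For $\epsilon\delta\le|\varphi|\le4\tau_0$ we have
$$\Re\frac1{\tau_0+i\varphi}\le\frac1{(1+\epsilon^2)\tau_0}.$$
So the same proposition gives (iii) in this range, provided that $t\ge t_*$ for a large enough constant $t_*$. For $|\varphi|\ge4\tau_0$ we use \eqref{eqCrude} and $\Phi_0(t)\le\pi^2/(24t)$. They give
$$\log|G|\le\Big(\frac{\pi^2}{24}+\frac\pi8\Big)\frac1{\tau_0}+O(\log n).$$
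This suffices, because $\pi^2/24+\pi/8<\pi^2/8\le\Theta$.

Now let $t\le t_*$. Then (i) and (ii) follow from Proposition~\ref{prPeak}, Corollary~\ref{coConvex} and Cauchy's estimates, possibly with a smaller $\epsilon$. Proposition~\ref{prTail} gives (iii). This proves the claim.

Put $m_0=-H'(0)$, and let $m$ be an integer with $n-2K<m\le m_0$. By Proposition~\ref{prLarge},
$$-H'(2/\sqrt n)\sim\Theta n/4<n/2 .$$
So there is $\tau_0\in[0,2/\sqrt n]$ with $-H'(\tau_0)=m$. By Cauchy's formula and (i)--(iii),
$$[q^m]G=\frac1{2\pi}\int_{-\pi}^\pi G(e^{-\tau_0-i\varphi})\,e^{m(\tau_0+i\varphi)}\,d\varphi
=\frac{e^{H(\tau_0)+m\tau_0}}{\sqrt{2\pi V}}\big(1+o(1)\big),$$
uniformly in $m$. This is positive for large $n$. Together with Lemma~\ref{leLow}, it settles all $m\le m_0$.

The polynomial \eqref{eqDual} satisfies the same hypotheses, and for it $m_0$ is replaced by $MN-m_0$. Applying what we have proved to that polynomial settles all $m\ge m_0$.
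\end{proof}

\begin{proof}[Proof of Corollary~\ref{coIKS}]
The case $K=3$ is Wang's theorem \cite{Wang}, so let $K\ge5$. By the $q$-binomial theorem, the product in Conjecture~\ref{cjIKS} equals
$$\sum_k(-1)^kq^{K\binom k2+ak}\qb{2n}{n+k}_{q^K}.$$
Write $k=Kj+l$ with $|l|<K/2$. Since $K$ is odd, the terms belonging to $l$ add up to
$$(-1)^lq^{al+K\binom l2}\,G(n+l,n-l;\al,\be)\big|_{q\mapsto q^K},$$
where
$$\al=\frac{K-1}2+l+\frac aK,\qquad\be=\frac{K+1}2-l-\frac aK .$$
These are exactly the terms whose exponents are congruent to $al$ modulo $K$. We have
$$\al^*=\frac{K+1}2+l-\frac aK,\qquad\be^*=\frac{K-1}2-l+\frac aK.$$
All four parameters are positive, and $p=p^*=K$. So Theorem~\ref{thMain} applies.
\end{proof}

\section{Discussion and outlook}\label{seDisc}

(1) {\sc Where do Bressoud's inequalities come from?}
The conditions on $\al$, $\be$ and $N-M$ govern the amplitude \eqref{eqAmp}. As $q$ runs through the positive reals, the point $(\mu,\nu)$ traverses the open segment $p\mu+p^*\nu=\pi$, $\mu,\nu>0$. The angle $\al\mu+\al^*\nu$ stays in $[0,\pi]$ along this segment exactly when $\al,\be,\al^*,\be^*\ge0$. The condition that $K\al$ and $K\be$ be integers makes $G$ a polynomial. It plays no part in Sections~\ref{seInt}--\ref{seTail}.

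\medskip
(2) {\sc What replaces the combinatorial model?}
For integers $\al$ and $\be$, the recursion in Lemma~\ref{leBoundary} and its mirror image define a transfer matrix with non-negative entries. The Perron--Frobenius theorem then bounds its eigenvalues at complex $y$ by the largest eigenvalue at $|y|$. Lemma~\ref{leKey}(2) is the part of this statement which we need, and it holds for all real $p,p^*\ge3$.

\medskip
(3) {\sc What is missing?}
The restriction $p,p^*\ge3$ gives $\gamma\ge\frac12$, which is used throughout the appendix. It excludes $K=3$ except for the value $\al+\be=3$ of Borwein's own problem. For $2\le p<3$, sharper versions of Lemmas~\ref{leTerm} and~\ref{leFlow} may be enough. For $p<2$, the function $\gamma(r)$ is negative for small $r$, and the comparison in \eqref{eqGap} is no longer pointwise. A further idea seems to be needed there. A complete proof for a given $K$ would also require an explicit value of $L_0(K)$, in place of our compactness arguments, and a computation below that value.

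\section*{Appendix: auxiliary inequalities}
\setcounter{theorem}{0}
\setcounter{equation}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

\begin{lemma}\label{leMono}
The function $(A,B)\mapsto AB\,\gamma(B/A)$ is non-decreasing in each of the variables $A,B>0$.
\end{lemma}

\begin{proof}
We must show that $|r\gamma'(r)/\gamma(r)|\le1$. Differentiation of \eqref{eqTri} gives
$$\Big|\frac{r\gamma'(r)}{\gamma(r)}\Big|=\frac{|p-p^*|\tan\chi}{p\cot\nu+p^*\cot\mu}.$$
By symmetry we may assume that $p\le p^*$. Since $\chi\le\pi/3$, the numerator is at most $\sqrt3\,p^*$. If $\mu\le\pi/6$, then $p^*\cot\mu\ge\sqrt3\,p^*$. If $\mu>\pi/6$, then $\nu<\pi/6$ and $p^*\nu=\pi-p\mu<\pi/2$. In this case $\nu\cot\nu\ge\pi\sqrt3/6$, and so
$$p\cot\nu\ge3\cdot\frac{\pi\sqrt3}6\cdot\frac{2p^*}\pi=\sqrt3\,p^*.\qedhere$$
\end{proof}

\begin{lemma}\label{leOsc}
Let $\omega\ge0$ and $\phi\ge\pi/3$, and put $W_\omega(\sigma)=1/(\cosh\omega\sigma+\frac12)$. If $\phi\le2.95$ or $\omega\ge1$, then
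$$\int_{\pi/3}^\phi W_\omega(\sigma)\big(\tfrac12-|\cos\sigma|\big)\,d\sigma\ge0 .$$
\end{lemma}

\begin{proof}
The function $x\mapsto\int_{\pi/3}^x(\frac12-|\cos\sigma|)\,d\sigma$ increases on $[\pi/3,2\pi/3]$ and decreases on $[2\pi/3,\pi]$. At $x=2.95$ it equals
$$\frac x2+\sin x-\frac\pi6-2+\frac{\sqrt3}2>0.007 .$$
So it is non-negative on $[\pi/3,2.95]$. Since $W_\omega$ is positive and non-increasing, integration by parts settles the case $\phi\le2.95$.

Now let $\omega\ge1$ and $\phi>2.95$. It suffices to show that
$$\int_{\pi/3}^{2\pi/3}W_\omega\cdot\big(\tfrac12-|\cos\sigma|\big)\,d\sigma\ge\int_{2\pi/3}^\infty W_\omega\cdot\max\big(0,|\cos\sigma|-\tfrac12\big)\,d\sigma .$$
The function $x\sinh x/(\cosh x+\frac12)$ is increasing, so $W_\omega/W_1$ is non-increasing in $\sigma$. We may therefore assume that $\omega=1$. The left-hand side is then at least
$$\Big(\frac\pi{12}-1+\frac{\sqrt3}2\Big)\big(W_1(\pi/2)+W_1(2\pi/3)\big)>0.1278\cdot(0.3323+0.2163)>0.070 .$$
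Since $W_1(\sigma)\le2e^{-\sigma}$, the right-hand side is at most
$$\frac2{e^\pi-1}\int_{-\pi/3}^{\pi/3}e^{-x}\big(\cos x-\tfrac12\big)dx
=\frac{\sqrt3\cosh\frac\pi3-\sinh\frac\pi3}{e^\pi-1}<0.069 .\qedhere$$
\end{proof}

\begin{lemma}\label{leJ}
For $0\le\omega\le1$, we have
$$\int_0^{2.95}\log\big(1+\gamma(e^{-\omega\sigma})\sech\omega\sigma\big)\,d\sigma>0.748 .$$
\end{lemma}

\begin{proof}
Let $\gamma_0$ be the function $\gamma$ for $(p,p^*)=(3,5)$. For $r\le1$ we have $\nu\le\mu$ in \eqref{eqTri}, and hence
$$3\mu+5\nu\le p(\mu-\nu)+2K\nu=\pi .$$
The angles $\mu,\nu$ are therefore at most those belonging to $(3,5)$, so that $\gamma(r)\ge\gamma_0(r)$. For $(3,5)$ we have $\chi=(\pi-2\nu)/3$. Thus $\gamma_0$ is increasing, and $\gamma_0(1)=1/\sqrt2$. It follows that the integrand is at least $\log(1+\gamma_0(e^{-\sigma})\sech\sigma)$.

By \eqref{eqTheta} with $Kp=12$, the integral of this last function over $[0,\infty)$ is
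$$\frac{\pi^2}8-\int_0^\infty\log(1+e^{-2\sigma})\,d\sigma=\frac{\pi^2}{12}>0.8224 .$$
Its integral over $[2.95,\infty)$ is at most $\sqrt2\,e^{-2.95}<0.0741$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} G. E. Andrews, \emph{On a conjecture of Peter Borwein}, J. Symbolic Comput. {\bf20} (1995), 487--501.

\bibitem{ABBBFV} G. E. Andrews, R. J. Baxter, D. M. Bressoud, W. H. Burge, P. J. Forrester and G. Viennot, \emph{Partitions with prescribed hook differences}, European J. Combin. {\bf8} (1987), 341--350.

\bibitem{Ber1} A. Berkovich, \emph{Some new positive observations}, Discrete Math. {\bf343} (2020), Paper No.~112040.

\bibitem{Ber2} A. Berkovich, \emph{Bressoud's identities for even moduli. New companions and related positivity results}, Discrete Math. {\bf345} (2022), Paper No.~113104.

\bibitem{BD} A. Berkovich and A. Dhar, \emph{Extension of Bressoud's generalization of Borwein's conjecture and some exact results}, Ramanujan J. {\bf67} (2025), Paper No.~16.

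\bibitem{BW} A. Berkovich and S. O. Warnaar, \emph{Positivity preserving transformations for $q$-binomial coefficients}, Trans. Amer. Math. Soc. {\bf357} (2005), 2291--2351.

\bibitem{Bre} D. M. Bressoud, \emph{The Borwein conjecture and partitions with prescribed hook differences}, Electron. J. Combin. {\bf3} (1996), Paper R4.

\bibitem{IKS} M. E. H. Ismail, D. Kim and D. Stanton, \emph{Lattice paths and positive trigonometric sums}, Constr. Approx. {\bf15} (1999), 69--81.

\bibitem{Jia} S. Jiang, \emph{A proof of the Berkovich--Dhar conjecture modulo three}, arXiv:2610.08496; \emph{A proof of the Berkovich--Dhar conjecture modulo five}, arXiv:2610.11452.

\bibitem{Ma} Y. Ma, \emph{A proof of the Third and Cubic Borwein Conjectures}, arXiv:2610.01156.

\bibitem{Wang} C. Wang, \emph{An analytic proof of the Borwein Conjecture}, Adv. Math. {\bf394} (2022), Paper No.~108028.

\bibitem{WK} C. Wang and C. Krattenthaler, \emph{An asymptotic approach to Borwein-type sign pattern theorems}, arXiv:2201.12415.

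\bibitem{War1} S. O. Warnaar, \emph{The generalized Borwein conjecture. I. The Burge transform}, Contemp. Math. {\bf291} (2001), 243--267.

\bibitem{War2} S. O. Warnaar, \emph{The generalized Borwein conjecture. II. Refined $q$-trinomial coefficients}, Discrete Math. {\bf272} (2003), 215--258.

\end{thebibliography}

\end{document}
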